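\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Nucleation length for rate-and-state friction]{Universal blow-up profile and nucleation length for rate-and-state friction on an elastic fault}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slip on a quasi-static elastic fault with rate-and-state friction and the aging law is governed by a degenerate parabolic system for the half Laplacian. Rubin and Ampuero predicted that, when healing is weak, the slip rate blows up on a patch of fixed half-length $1.3774\,L_b$, and that this regime survives only if the friction parameters satisfy $a/b<0.3781$. We prove this prediction for localized data of any size and shape. Without healing, every solution blows up, and the rescaled slip rate converges uniformly to one translate of a single compactly supported profile. With healing, the same holds below the predicted threshold if the initial healing rate is small, and it never holds above the threshold.
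\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and Problem.}
An earthquake begins with a phase of accelerating slip on a small part of a fault. The standard model of this phase couples linear elasticity to the rate-and-state friction of Dieterich and Ruina \cite{Di79,Ru}. Let $\delta(x,t)$ be the slip on a straight fault between two elastic half-planes, $V=\pt_t\delta$ the slip rate, and $\theta$ the age of the frictional contacts. The balance of friction and shear stress, together with the \emph{aging law} for $\theta$, reads
\begin{equation}\label{phys}
\sigma_n\big(f_0+a\log V+b\log\theta\big)=\tau_b-\frac{\bar\mu}{2}\Lambda\delta,\qquad \pt_t\theta=1-\frac{V\theta}{D_c}.
\end{equation}
Here $\sigma_n,a,b,D_c,\bar\mu$ are positive constants, $\tau_b(x,t)$ is the applied stress, and
\[
\Lambda u(x):=(-\pt_{xx})^{\frac12}u(x)=\frac1\pi\,\mathrm{PV}\int_\R\frac{u(x)-u(y)}{(x-y)^2}\ud y .
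\]
We measure slip in units of $D_c$, stress in units of $b\sigma_n$, and length in units of $L_b/2$, where $L_b:=\bar\mu D_c/(b\sigma_n)$. Put $\kappa:=a/b$, $\varphi:=1/\theta$ and $p:=\pt_t\tau_b$. Differentiating \eqref{phys} in time gives
\begin{equation}\label{sys}
\kappa\,\pt_tV=V\,(V-\Lambda V-\varphi+p),\qquad \pt_t\varphi=\varphi\,(V-\varphi),\qquad x\in\R .
\end{equation}
We call $\varphi$ the healing rate. The invariant case $\varphi\equiv0$ is the \emph{no-healing model} of \cite{Di92}. Throughout, $\delta(x,t)=\int_0^tV$, and the data satisfy
\begin{equation}\label{data}
\begin{aligned}
&V_0\in H^{\frac12}(\R),\qquad C^{-1}\rho\le V_0\le C\rho,\quad\text{where }\rho(x):=(1+x^2)^{-\gamma/2},\ \gamma>1;\\
&V_0'\text{ and }\varphi_0\text{ are locally H\"older, and }p\text{ is H\"older on }\R\times[0,\infty);\\
&\varphi_0\text{ and }p\text{ are nonnegative and bounded.}
\end{aligned}
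\end{equation}
Then \eqref{sys} has a unique classical solution on a maximal interval $[0,T)$; see Proposition \ref{wp}.

On the basis of simulations and a separable solution, Rubin and Ampuero \cite{RA} made the following prediction. \emph{When healing is unimportant, the solution evolves spontaneously towards accelerating slip on a patch of fixed half-length $1.3774\,L_b$. Healing remains unimportant up to the blow-up time only if $a/b<0.3781$.} Our goal is to prove it.

To describe the profile, let $\lambda_1<\lambda_2<\lambda_3\le\cdots$ be the eigenvalues of the form $\|\Lambda^{1/2}u\|_{L^2}^2$ on $\{u\in H^{1/2}(\R):\supp u\subset[-1,1]\}$. The second eigenfunction $e_2$ is odd, and it is positive and concave on $(0,1)$ \cite[Theorem 5.3]{BK}. It belongs to $C^{1/2}(\R)$ \cite{RS}, and $\lambda_2=2.75475\ldots$ \cite{KKMS}. Define
\begin{equation}\label{W}
L:=\lambda_2,\qquad W(x):=c_0\int_{|x|}^{L}e_2(y/L)\ud y\quad\text{for }|x|<L,\qquad W(x):=0\quad\text{for }|x|\ge L .
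\end{equation}
The function $\Lambda W-W$ is constant on $(-L,L)$, and $c_0>0$ is chosen so that this constant is $-1$. Set
\[
m_*:=\int_\R W,\qquad \kappa_*:=\frac1{W(0)} .
\]
In physical units the half-length $L$ is $\frac{\lambda_2}{2}L_b=1.37737\ldots L_b$. Numerically $\kappa_*\approx0.3781$ \cite{RA,VG}; the proofs use neither numerical value.

\begin{defn}\label{def}
A solution \emph{nucleates with profile $W$} if $T<\infty$ and there is $x_0\in\R$ such that
\begin{equation}\label{conv}
(T-t)\,V(\cdot,t)\to\kappa\,W(\cdot-x_0)\quad\text{in }L^1\cap L^\infty\cap H^{\frac12}\quad\text{as }t\to T,
\end{equation}
and the final slip $\lim_{t\to T}\delta(x,t)$ is infinite for $|x-x_0|<L$ and finite for $|x-x_0|>L$.
\end{defn}

\subsection*{Main Results and Related References.}
The first theorem describes the no-healing model completely.

\begin{thm}\label{th1}
Assume \eqref{data}, $\kappa>0$ and $\varphi_0\equiv0$. Then the solution of \eqref{sys} nucleates with profile $W$.
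\end{thm}

No symmetry, monotonicity or closeness to $W$ is assumed. Even data made of several equal, widely separated bumps end up on a single patch. The second theorem treats the full aging law.

\begin{thm}\label{th2}
Assume \eqref{data}.
\begin{enumerate}[(i)]
\item Let $\kappa<\kappa_*$. For every $V_0$ and $p$ there is $\eps_0>0$ such that the solution nucleates with profile $W$ whenever $\|\varphi_0\|_{L^\infty}\le\eps_0$.
\item Let $\kappa>\kappa_*$ and $\varphi_0>0$ on $\R$. Then no solution satisfies \eqref{conv}.
\item Let $\kappa<\pi^{-2}$ and $\inf\varphi_0>0$, with no smallness of $\varphi_0$. Then every solution with $T<\infty$ and $V\le C/(T-t)$ nucleates with profile $W$.
\end{enumerate}
\end{thm}

Localization on a patch of size comparable to $L_b$ was first seen in the simulations of \cite{Di92}. The profile $W$ and the two numbers above are due to \cite{RA}; see also \cite{AR}. Viesca \cite{V1,V2} found separable blow-up profiles for all $0<\kappa<1$ and computed their linearized spectra numerically. He found linear stability up to a Hopf bifurcation at a value of $\kappa$ larger than $\kappa_*$. Extensions to other state laws and to finite faults are in \cite{V3,VG}. The eigenvalue problem behind \eqref{W} is the one that governs linear slip-weakening friction \cite{UR}. For a single spring and block, the nonlinear dynamics was analyzed in \cite{RR}. For the continuum fault, we know of no earlier proof that the profile attracts even a neighborhood of itself.

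Blow-up on a set of positive measure is classical for local degenerate equations \cite{FMc,CPE}. For the porous medium equation with source studied in \cite{CPE}, the limit profile may consist of several disjoint bumps. Theorem \ref{th1} shows that the long-range elastic interaction rules this out for \eqref{sys}.

\subsection*{Difficulties and Methods.}
The general scheme is to identify the possible limits by a maximum principle, and then to control the translation by a spectral gap transversal to the derivative of the profile. This scheme goes back to \cite{FM}, and was carried out for the half Laplacian in the Peierls--Nabarro model in \cite{GL}. Three features of \eqref{sys} prevent a direct application.

First, the equation degenerates where the profile vanishes. In self-similar variables it has a continuum of steady states, since the support can be prescribed in many ways, so vanishing dissipation does not identify the limit. We therefore study the slip, which is the time average of the rescaled solution. Integrating the equation in time shows that the limits of this average solve an obstacle problem, and moving planes show that $W$ is its only nontrivial solution up to translation.

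Second, there is no exponential rate at our disposal. The solution might split into distant patches, or drift forever on a logarithmic time scale. We exclude both with one inequality, \eqref{key}. At self-similar time $s$ it bounds the interaction between patches by $s^{-1}\log s$, whereas patches can only be $O(\log s)$ apart. The same inequality makes the drift summable over dyadic times.

Third, healing destroys the comparison principle and the gradient structure. We use a quotient of Nash type which is increasing up to an error quadratic in $\varphi$; compare \cite{CL} for the sharp local Nash inequality. Near its maximizers, $\varphi$ grows more slowly than $V$ when $\kappa W(0)<1$.

\subsection*{Outlines}
Section \ref{s2} contains the basic estimates and the characterization of the profile. Section \ref{s3} gives the spectral gap around several distant patches. In Section \ref{s4} we prove convergence under the assumption that healing is negligible. In Section \ref{s5} we verify this assumption and prove the main theorems. Well-posedness is proved in Appendix \ref{app}.

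\section{Classical solution and characterization of the limit profile}\label{s2}

We write $\|\cdot\|_q$ for the $L^q(\R)$ norm, $\la\cdot,\cdot\ra$ for the $L^2$ pairing, and $X:=L^1(\R)\cap H^{1/2}(\R)$. Let
\[
A:=\Lambda-1,\qquad Q(u):=\la Au,u\ra,\qquad G(u):=Q(u)+\int u,\qquad R(u):=-\frac{Q(u)}{(\int u)^2}.
\]
Splitting the Fourier integral at $|\xi|=2$ gives the Nash inequality
\begin{equation}\label{nash}
\|u\|_2^2\le\tfrac12\|\Lambda^{\frac12}u\|_2^2+C\|u\|_1^2 .
\end{equation}
Hence $R_*:=\sup\{R(u):0\le u\in X,\ u\ne0\}$ is finite. Dilating a fixed function shows that $R_*>0$.

\subsection{Classical solution}
The next two statements are proved in Appendix \ref{app}.

\begin{prop}\label{wp}
Under \eqref{data}, system \eqref{sys} has a unique maximal solution on $[0,T)$ with the following properties for every $T'<T$.
\begin{enumerate}[(i)]
\item On $\R\times[0,T']$ we have $C^{-1}\rho\le V\le C\rho$, $0\le\varphi\le C$ and $\sqrt V\Lambda V\in L^2$.
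\item $V\in C([0,T'];H^{1/2})$, and $\|\Lambda^{1/2}V\|_2^2$ is absolutely continuous with derivative $2\int \pt_tV\,\Lambda V$.
\item $\pt_tV$, $\Lambda V$ and $\varphi$ are continuous, and $V$ is locally $C^{1,\alpha}$ in $x$, uniformly for $t\le T'$.
\end{enumerate}
If $T<\infty$, then $V$ is unbounded.
\end{prop}

\begin{lem}\label{cont}
Fix $V_0$ and $p$. Let $V^0$ be the solution with $\varphi_0\equiv0$, and let $t_1$ be less than its existence time. If $\|\varphi_0^k\|_\infty\to0$, the corresponding solutions $(V^k,\varphi^k)$ exist beyond $t_1$ for large $k$. Moreover $V^k\to V^0$ in $C([0,t_1];L^1)$, $\varphi^k\to0$ uniformly on $\R\times[0,t_1]$, and $\liminf R(V^k(t_1))\ge R(V^0(t_1))$.
\end{lem}

Integrating \eqref{sys} in time gives
\begin{gather}
\kappa\log\frac V{V_0}=-A\delta-\int_0^t\varphi+\int_0^tp,\label{int1}\\
\varphi=\varphi_0\exp\Big(\delta-\int_0^t\varphi\Big),\qquad \int_0^t\varphi=\log\Big(1+\varphi_0\int_0^te^{\delta}\Big).\label{int2}
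\end{gather}

Pointwise bounds will come from the following nonlinear lower bound, of the kind used in \cite{CV}.

\begin{lem}\label{mp}
Let $g\ge0$ be bounded, of class $C^{1,\alpha}$ near $x$, with $g(x)=0$. Suppose $g\ge h-k$ on $(x-r_0,x+r_0)$, where $h>0$, $0\le k\in L^1$ and $0<r_0\le\infty$. Then
\[
-\Lambda g(x)\ge\frac{h^2}{\pi\|k\|_1}-\frac{2h}{\pi r_0}.
\]
\end{lem}
\begin{proof}
Let $r=\|k\|_1/h$. If $r\ge r_0$, the right side is negative. Otherwise keep only the region $r<|x-y|<r_0$ in the singular integral. This gives $-\pi\Lambda g(x)\ge 2h/r-2h/r_0-\|k\|_1/r^2$.
\end{proof}

Let $m(t):=\int V$. At a maximum point of $V$, Lemma \ref{mp} with $g=\|V\|_\infty-V$ gives $\Lambda V\ge\|V\|_\infty^2/(\pi m)$. Hence, by \eqref{sys},
\begin{equation}\label{sup}
\|V(t)\|_\infty\le\max\Big\{\|V_0\|_\infty,\ \|p\|_\infty,\ 2\pi\sup_{[0,t]}m\Big\},\qquad
\|\varphi(t)\|_\infty\le\max\Big\{\|\varphi_0\|_\infty,\ \sup_{[0,t]}\|V\|_\infty\Big\}.
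\end{equation}
In particular $m$ is unbounded if $T<\infty$.

The next lemma is a perturbed form of Fisher's fundamental theorem for replicator equations.

\begin{lem}[Almost monotonicity]\label{mono}
Let $\nu:=V/m$ and $R=R(V(t))$. For a.e.\ $t$,
\begin{equation}\label{mR}
\kappa m'=Rm^2-\int V(\varphi-p),\qquad \kappa mR'\ge4\kappa^2\|\pt_t\sqrt\nu\|_2^2-\|\varphi-p\|_\infty^2 .
\end{equation}
\end{lem}
\begin{proof}
Put $f=AV+\varphi-p$, so that $\kappa\pt_tV=-Vf$, and take expectations with respect to $\nu\ud x$. Then $\kappa m'=-m\,\mathbb Ef$, which is the first identity. Also $Q(V)=m\,\mathbb E[AV]$ and $\kappa\, Q(V)'=-2m\,\mathbb E[fAV]$. Therefore
\[
\kappa mR'=2\Cov(AV,f)=2\Var f-2\Cov(\varphi-p,f)\ge\Var f-\|\varphi-p\|_\infty^2 .
\]
Finally, $2\kappa\,\pt_t\sqrt\nu=-\sqrt\nu\,(f-\mathbb Ef)$.
\end{proof}

\subsection{Compactness}
We use concentration compactness \cite{Li} in the following form.

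\begin{lem}\label{cc}
Let $u_k\ge0$ be bounded in $X$. Along a subsequence there are at most countably many nonzero $U_j\ge0$ and points $x_k^j$, with $|x_k^i-x_k^j|\to\infty$ for $i\ne j$, such that $u_k(\cdot+x^j_k)\rightharpoonup U_j$ in $H^{1/2}$ and
\[
\sum_j\int U_j\le\lim\int u_k,\qquad \sum_jQ(U_j)\le\lim Q(u_k).
\]
If there are finitely many $U_j$ and both inequalities are equalities, then $u_k-\sum_jU_j(\cdot-x^j_k)\to0$ in $X$.
\end{lem}
\begin{proof}
The profile decomposition in $H^{1/2}$ \cite{Ge} gives $u_k=\sum_{j\le J}U_j(\cdot-x_k^j)+r_k^J$. The terms are asymptotically orthogonal in $L^2$ and in $\dot H^{1/2}$, and $\limsup_k\|r_k^J\|_4\to0$ as $J\to\infty$. Fatou's lemma gives the first inequality. So $r_k^J$ is bounded in $L^1$, and $\limsup_k\|r_k^J\|_2\to0$ by interpolation. This gives the second inequality. In the case of equality, the remainder tends to zero in $H^{1/2}$ by orthogonality, and in $L^1$ because no mass is lost.
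\end{proof}

\subsection{Characterization of the profile}
Suppose $0\le U\in X$ and $AU+1\ge0$ in the sense of distributions. By density,
\begin{equation}\label{super}
\la AU,\zeta\ra+\int\zeta\ge0\qquad\text{for all }0\le\zeta\in X .
\end{equation}
In particular $G(U)\ge0$. The case of equality is an obstacle problem.

\begin{prop}\label{class}
\begin{enumerate}[(i)]
\item The nonzero $U\in X$ with $U\ge0$, $AU+1\ge0$ and $G(U)=0$ are exactly the translates of $W$.
\item $R_*=1/m_*$. If $0\le u_k\in X$, $\int u_k=m_*$ and $R(u_k)\to R_*$, then $\inf_{z}\|u_k-W(\cdot-z)\|_X\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
In Steps 1--3, let $U$ be a nonzero solution of the problem in (i).

Step 1. Regularity. Let $U_h=U(\cdot+h)$. By \eqref{super} and $G(U)=0$,
\[
Q(U_h-U)=2Q(U)-2\la AU,U_h\ra\le0 .
\]
That is, $\int(|\xi|-1)|e^{ih\xi}-1|^2|\hat U|^2\ud\xi\le0$. Dividing by $h^2$ and using Fatou's lemma on $|\xi|>1$ gives $U\in H^{3/2}$. So $U$ is H\"older continuous and tends to zero at infinity. The function $-AU\in L^2$ is at most $1$. Since $G(U)=0$, it equals $1$ a.e.\ in $\Omega:=\{U>0\}$. Hence $|\Omega|<\infty$, and interior regularity \cite{RS} gives $U\in C^{1,\alpha}_{loc}(\Omega)$.

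Step 2. Symmetry. We use moving planes in the weak form of \cite{JW}. Let $Z_\lambda(x)=U(x)-U(2\lambda-x)$, $E_\lambda=\{x>\lambda:Z_\lambda(x)>0\}\subset\Omega$ and $\zeta=Z_\lambda1_{E_\lambda}$. On $E_\lambda$ we have $AZ_\lambda\le0$. Since $Z_\lambda$ is odd about $\lambda$ and the kernel of $\Lambda$ is decreasing, $\la\Lambda\zeta,\zeta\ra\le\la\Lambda Z_\lambda,\zeta\ra$. Thus $\|\Lambda^{1/2}\zeta\|_2\le\|\zeta\|_2$, and \eqref{nash} gives $\|\zeta\|_2^2\le C|E_\lambda|\|\zeta\|_2^2$. So there is $c>0$ such that each $E_\lambda$ is either empty or of measure at least $c$.

As $|\Omega|<\infty$, the set $E_\lambda$ is empty for large $\lambda$. Let $\lambda_0$ be the infimum of the $\lambda$ such that $E_{\lambda'}=\emptyset$ for all $\lambda'\ge\lambda$. It is finite because $U\ne0$ and $U(-\infty)=0$. We have $Z:=Z_{\lambda_0}\le0$ on $(\lambda_0,\infty)$.

Suppose $Z\not\equiv0$. If $Z(x)=0$ at some $x\in\Omega$ with $x>\lambda_0$, then $2\lambda_0-x\in\Omega$ as well, so $\Lambda Z(x)=Z(x)=0$. This is impossible, because
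\[
\Lambda Z(x)=\frac1\pi\int_{\lambda_0}^\infty(-Z(y))\Big(\frac1{(x-y)^2}-\frac1{(x+y-2\lambda_0)^2}\Big)\ud y>0 .
\]
Hence $Z<0$ on $\Omega\cap(\lambda_0,\infty)$, and $|E_\lambda|\to0$ as $\lambda\uparrow\lambda_0$. This contradicts the choice of $\lambda_0$. After a translation, $U$ is therefore even and nonincreasing on $(0,\infty)$, and $\Omega=(-l,l)$ for some $l$.

Step 3. Identification. The derivative $U'\in H^{1/2}$ is supported in $[-l,l]$ and satisfies $\Lambda U'=U'$ in $(-l,l)$. It is odd and nonpositive on $(0,l)$, so it is not orthogonal to $e_2(\cdot/l)$. Hence $\lambda_2/l=1$, and $U'$ is a multiple of $e_2(\cdot/L)$. The equation $AU=-1$ in $\Omega$ fixes the multiple, so $U=W$.

Step 4. Existence and proof of (ii). Let $u_k\ge0$, $\int u_k=1$ and $R(u_k)\to R_*$. By \eqref{nash} the sequence is bounded in $X$. Lemma \ref{cc} gives
\[
R_*\le-\sum_jQ(U_j)\le R_*\sum_j\Big(\int U_j\Big)^2,\qquad \sum_j\int U_j\le1 .
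\]
So there is exactly one profile $U$, it is a maximizer of mass $1$, and the convergence is strong in $X$. Nonnegative variations give $AU+R_*\ge0$, and $Q(U)+R_*\int U=0$. Thus $U/R_*$ solves the problem in (i), and it is a translate of $W$ by Steps 1--3. This proves that $W$ is a solution, and it proves (ii).
\end{proof}

We record some properties of $W$ and of $B:=-AW$. By the regularity and concavity of $e_2$,
\begin{equation}\label{Wlow}
W\in C^{1,\frac12}(\R),\qquad W(x)\ge c\,(L-|x|)_+^2 .
\end{equation}
The function $B$ is continuous and equals $1$ on $[-L,L]$. For $|x|>L$ it equals $\frac1\pi\int W(y)(x-y)^{-2}\ud y$, which is strictly decreasing in $|x|$. Hence
\begin{equation}\label{B}
0<B<1\quad\text{for }|x|>L,\qquad \frac{c}{1+x^2}\le B(x)\le\frac{C}{1+x^2},\qquad \la W,B\ra=m_* .
\end{equation}

\section{Spectral gap around several distant patches}\label{s3}

For $z=(z_1,\dots,z_n)\in\R^n$, put
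\[
W_i=W(\cdot-z_i),\qquad B_i=B(\cdot-z_i),\qquad N_z=1-\max_iB_i,\qquad \ell=\min_{i\ne j}|z_i-z_j|,
\]
with $\ell=\infty$ if $n=1$. The weight $N_z\ge0$ vanishes exactly on the supports of the $W_i$. The form $Q$ is negative on all low frequencies, so a gap can only hold modulo a term which controls the function outside the patches.

\begin{prop}[Spectral gap]\label{gap}
For each $n$ there are $\ell_0,c,C>0$ with the following property. If $\ell\ge\ell_0$, $v\in X$ and $\la v,W_i'\ra=0$ for all $i$, then
\[
Q(v)\ge c\|v\|_{H^{1/2}}^2-C\sum_i\la v,B_i\ra^2-C\Big(\int|v|N_z\Big)^2 .
\]
\end{prop}
\begin{proof}
Step 1. Let $v\in H^{1/2}$ be nonzero and supported in $[-L,L]$, with $\la v,B\ra=\la v,W'\ra=0$. We claim that $Q(v)>0$. The functions $v,W,W'$ are linearly independent and mutually $Q$-orthogonal, with $Q(W)=-m_*$ and $Q(W')=0$. If $Q(v)\le0$, then $Q\le0$ on a three-dimensional space of functions supported in $[-L,L]$. This contradicts $\lambda_3>\lambda_2=L$.

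Step 2. Suppose the proposition fails. Since $Q(v)\ge-\|v\|_2^2$, there are $z^k$ with $\ell\to\infty$, and $v_k$ satisfying the orthogonality conditions, such that
\[
\|v_k\|_2^2+\|\Lambda^{\frac12}v_k\|_2^2=1,\qquad\limsup Q(v_k)\le0,\qquad\la v_k,B_i\ra\to0,\qquad\int|v_k|N_{z^k}\to0 .
\]
Along a subsequence, $v_k(\cdot+z_i^k)\rightharpoonup v^i$ in $H^{1/2}$. By \eqref{B}, each $v^i$ is supported in $[-L,L]$, and it is orthogonal to $B$ and $W'$. Outside the intervals $(z^k_i-2L,z_i^k+2L)$ we have $N_{z^k}\ge1-B(2L)>0$. There $v_k$ tends to zero in $L^1$, and hence in $L^2$, since it is bounded in $L^4$. Consequently
\[
\sum_i\|v^i\|_2^2=\lim\|v_k\|_2^2\ge\tfrac12,\qquad\sum_iQ(v^i)\le\liminf Q(v_k)\le0 .
\]
This contradicts Step 1.
\end{proof}

\section{Convergence to the profile when healing is negligible}\label{s4}

The goal of this section is the following conditional result.

\begin{prop}\label{main}
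Assume $T<\infty$ and, for some $\eta\in(0,1]$,
\begin{equation}\label{H}
\|\varphi(t)\|_\infty\le C(T-t)^{\eta-1}.
\end{equation}
Then the solution nucleates with profile $W$.
\end{prop}

Whenever $T<\infty$, we use the self-similar variables
\[
s=\log\frac{T}{T-t},\qquad w=\frac{(T-t)V}{\kappa},\qquad q=\frac{(T-t)(\varphi-p)}\kappa,\qquad M(s)=\int w .
\]
Then $\delta=\kappa\int_0^sw$ and
\begin{equation}\label{weq}
\pt_sw=-w\,(Aw+1+q).
\end{equation}
Assumption \eqref{H} gives $\|q(s)\|_\infty\le Ce^{-\eta s}$. Constants may depend on the solution, but not on $s$.

\subsection{Blow-up rate and confinement}

\begin{lem}\label{rate}
Assume \eqref{H}. Then $w(s)$ is bounded in $X\cap L^\infty$. There is $M_\infty\in(0,\infty)$ such that
\[
M(s)\to M_\infty,\qquad R(w(s))\to \frac1{M_\infty},\qquad M(s)\ge M_\infty-Ce^{-\eta s}.
\]
\end{lem}
\begin{proof}
Let $y=1/M$ and $\bar q=y\int wq$. The quotient $R$ and the density $\nu$ are unchanged by the rescaling, so \eqref{mR} becomes
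\begin{equation}\label{yR}
y'=(1+\bar q)\,y-R,\qquad R'\ge y\big(4\|\pt_s\sqrt\nu\|_2^2-\|q\|_\infty^2\big).
\end{equation}
Since $m$ is unbounded, $\liminf e^{-s}y=0$. Integrating the first equation backwards from a sequence realizing this limit, and using $R\le R_*$, we get $y\le C$. By the second inequality, $R$ then has a finite limit $R_\infty$, and
\[
R(s)\le R_\infty+Ce^{-2\eta s}Y(s),\qquad Y(s):=\sup_{\sigma\ge s}y(\sigma).
\]
Moreover
\[
y(s)=\int_s^\infty R(\sigma)\exp\Big(-\int_s^\sigma(1+\bar q)\Big)\ud\sigma .
\]
So $y\to R_\infty\ge0$ and $y\le R_\infty+Ce^{-\eta s}$. If $R_\infty=0$, the same formula gives $Y(s)\le Ce^{-2\eta s}Y(s)$, which is impossible as $Y>0$. Thus $M_\infty=1/R_\infty$ has the stated properties. The $H^{1/2}$ bound follows from $Q(w)=-RM^2$ and \eqref{nash}. The $L^\infty$ bound follows from \eqref{sup}.
\end{proof}

The next lemma does not use \eqref{H}.

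\begin{lem}\label{conf}
If $T<\infty$ and $w$ is bounded, then $w(x,s)\le\frac12$ for $|x|\ge C(1+s)$.
\end{lem}
\begin{proof}
Since $\varphi\ge0$, there is $s_0$ with $q\ge-\frac14$ for $s\ge s_0$. For $s\le s_0$ the claim follows from $w\le C\rho$. Let $\chi(\xi)=\frac12-\frac1\pi\arctan\xi$, so that $\Lambda\chi=-\xi/(\pi(1+\xi^2))$. With $K=2\sup w$, consider
\[
\bar w=\tfrac14+K\chi(\xi),\qquad\xi=x-cs-x_1 .
\]
Choose $\xi_0>0$ with $K\chi+K|\Lambda\chi|\le\frac14$ on $[\xi_0,\infty)$. Choose $c$ so large that
\[
\pt_s\bar w=cK|\chi'|>-\bar w\,(A\bar w+\tfrac34)\qquad\text{for }0\le\xi\le\xi_0 .
\]
This inequality also holds for $\xi\ge\xi_0$, where its right side is negative. Finally choose $x_1$ so that $w<\bar w$ at $s=s_0$.

At a first contact point we would have $\xi>0$, since $\bar w>\sup w$ for $\xi\le0$. We would also have $Aw\ge A\bar w$ there, and so $\pt_s\bar w\le\pt_sw\le-\bar w(A\bar w+\frac34)$. This is a contradiction. Thus $w<\bar w$, which gives the claim for $x>0$. The case $x<0$ is symmetric.
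\end{proof}

\subsection{Convergence of the rescaled slip}
Assume \eqref{H} for the rest of this section. Define
\[
D(s):=\frac1s\int_0^sw=\frac{\delta}{\kappa s},\qquad\omega(s):=|M(s)-M_\infty|,\qquad\bar\omega(s):=\frac1s\int_0^s\omega .
\]
By Lemma \ref{rate}, $D$ is bounded in $X\cap L^\infty$ and $\bar\omega\to0$.

\begin{lem}\label{two}
For $s\ge1$,
\begin{gather}
AD+1\ge-\frac{C\log(2+|x|)}{s},\label{a}\\
Q(D)+M_\infty+\frac2{s^2}\int_0^s\sigma\,\omega(\sigma)\ud\sigma\le\frac Cs .\label{b}
\end{gather}
\end{lem}
\begin{proof}
Let $d=sD$ and $w_0=w(\cdot,0)$. Integrating \eqref{weq} gives
\[
Ad+s=-\log\frac w{w_0}-\int_0^sq .
\]
The last term is bounded, $w\le C$ and $w_0\ge c\rho$. This proves \eqref{a}. Next multiply the identity by $w=\pt_sd$ and use $w\log(w/w_0)\ge-w_0$. We obtain $\frac12Q(d)'\le-sM+C$. By Lemma \ref{rate}, $M\ge M_\infty+\omega-Ce^{-\eta s}$. Integration in $s$ gives \eqref{b}.
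\end{proof}

\begin{lem}[Decomposition into patches]\label{dec}
There is an integer $n\ge1$ with $M_\infty=nm_*$. For large $s$ there is $z(s)\in\R^n$ such that, with $v:=D-\sum_iW_i$,
\[
\ell(s)\to\infty,\qquad\|v(s)\|_X\to0,\qquad\la v,W_i'\ra=0,\qquad|z_i(s)|\le C\log s .
\]
\end{lem}
\begin{proof}
Step 1. Let $s_k\to\infty$ and apply Lemma \ref{cc} to $D(s_k)$. Since $\int D\to M_\infty$, inequality \eqref{b} gives
\[
\sum_jG(U_j)\le\lim G(D(s_k))\le0 .
\]
Fix $j$. If $|x_k^j|\le s_k^2$ along a subsequence, then $AU_j+1\ge0$ by \eqref{a}. In this case $G(U_j)\ge0$, with equality only for a translate of $W$. Otherwise $U_j\le\frac12$ by Lemma \ref{conf}, and then $G(U_j)\ge\frac12\int U_j>0$.

It follows that every $U_j$ is a translate of $W$, so there are finitely many of them. It also follows that both inequalities in Lemma \ref{cc} are equalities. Hence the number of profiles is $n=M_\infty/m_*\ge1$, and the remainder tends to zero in $X$.

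As the sequence $s_k$ was arbitrary, there are centers $z_i(s)$ with $\ell\to\infty$ and $v\to0$ in $X$. Replace them by a minimizer of $\|D-\sum W_i\|_2$ among centers within distance $1$ of them. This moves the centers by $o(1)$, so the minimizer is interior, and it satisfies $\la v,W_i'\ra=0$.

Step 2. Since $w\ge0$,
\begin{equation}\label{incr}
D(s')\ge\tfrac12D(s)\qquad\text{for }s\le s'\le2s .
\end{equation}
For large $s$, each $z_i(s)$ is therefore within distance $2L$ of some $z_j(s')$. Otherwise $W(\cdot-z_i(s))\le|v(s)|+2|v(s')|$ everywhere, which is impossible. Because $\ell\to\infty$, the map $i\mapsto j$ is injective, hence bijective. So $\max_i|z_i|$ grows by at most $2L$ when $s$ doubles.
\end{proof}

We now show that there is only one patch and that it comes to rest.

\begin{prop}\label{one}
We have $n=1$ and $\bar\omega(s)\le C_\beta s^{-\beta}$ for every $\beta<1$. There is $x_0\in\R$ such that
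\[
\|D(s)-W(\cdot-x_0)\|_2\le Cs^{-1/6}.
\]
\end{prop}
\begin{proof}
Step 1. An expansion of $Q(D)$. Define
\[
P_i:=\int W_i\,(AD+1)=m_*-\la D,B_i\ra,\qquad I_i:=\sum_{j\ne i}\la W_j,B_i\ra,\qquad P:=\sum_iP_i,\qquad I:=\sum_iI_i .
\]
By \eqref{B}, $c\ell^{-2}\le I\le C\ell^{-2}$. By \eqref{a} and the bound on the centers,
\[
P_i\ge-\eps(s),\qquad \eps(s):=\frac{C\log s}{s}.
\]
Thus $\tilde P:=P+n\eps\ge0$ and $|P_i|\le\tilde P+\eps$. We also have
\begin{equation}\label{c1}
\la v,B_i\ra=-P_i-I_i ,
\end{equation}
so $\tilde P\to0$. Since $Q(\sum W_i)=-nm_*-I$ and $nm_*=M_\infty$,
\[
Q(D)=Q(v)-2\sum_i\la D,B_i\ra-Q\Big(\sum_iW_i\Big)=Q(v)+2P+I-M_\infty .
\]
Hence \eqref{b} becomes
\begin{equation}\label{c2}
Q(v)+2\tilde P+I+\frac2{s^2}\int_0^s\sigma\omega\le C\eps .
\end{equation}

Step 2. Use of the spectral gap. We have $v=D\ge0$ wherever $N_z\ne0$. Every point is within distance $\ell/2$ of at most one center, so $\sum_iB_i-\max_iB_i\le C\ell^{-2}$. Therefore
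\begin{equation}\label{c3}
\int|v|N_z=\int DN_z\le\int D-\sum_i\la D,B_i\ra+CI\le\bar\omega+P+CI .
\end{equation}
By Proposition \ref{gap}, \eqref{c1} and \eqref{c3},
\[
Q(v)\ge c\|v\|_{H^{1/2}}^2-C\big(\tilde P^2+I^2+\eps^2+\bar\omega^2\big).
\]
Insert this in \eqref{c2}. Since $\tilde P$ and $I$ tend to zero, their squares are absorbed. For large $s$ we obtain
\begin{equation}\label{key}
\|v\|_{H^{1/2}}^2+I+\frac1{s^2}\int_0^s\sigma\omega\le C\Big(\frac{\log s}s+\bar\omega^2\Big).
\end{equation}

Step 3. Decay of $\bar\omega$, and $n=1$. By \eqref{key},
\[
\bar\omega(s)-\tfrac12\bar\omega(s/2)=\frac1s\int_{s/2}^s\omega\le\frac2{s^2}\int_0^s\sigma\omega\le C\Big(\frac{\log s}s+\bar\omega(s)^2\Big).
\]
Fix $\beta<\beta'<1$. Since $\bar\omega\to0$, for large $s$ this gives $\bar\omega(s)\le2^{-\beta'}\bar\omega(s/2)+Cs^{-1}\log s$. Iteration yields $\bar\omega\le C_\beta s^{-\beta}$. Returning to \eqref{key},
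\begin{equation}\label{c4}
\|v\|_{H^{1/2}}^2+I\le\frac{C\log s}s .
\end{equation}
If $n\ge2$, then $\ell\le C\log s$ and so $I\ge c(\log s)^{-2}$. This contradicts \eqref{c4}. Hence $n=1$.

Step 4. Convergence of the center. Let $s\le s'\le2s$. Outside the support of $W(\cdot-z(s'))$, inequality \eqref{incr} gives $W(\cdot-z(s))\le|v(s)|+2|v(s')|$. Square, integrate, and use \eqref{Wlow} and \eqref{c4}. We get
\[
\min\{|z(s)-z(s')|,L\}^5\le\frac{C\log s}{s}.
\]
Summing over dyadic times shows that $z(s)$ has a limit $x_0$, with $|z(s)-x_0|\le Cs^{-1/6}$. Together with \eqref{c4}, this proves the last estimate.
\end{proof}

\subsection{Uniform convergence of the slip rate}

\begin{proof}[Proof of Proposition \ref{main}]
Translate so that $x_0=0$.

Step 1. Convergence in $X$. We know that $M\to m_*$ and $R\to1/m_*=R_*$. By Proposition \ref{class}(ii), there is $\hat z(s)$ with $w(s)-W(\cdot-\hat z(s))\to0$ in $X$. We must show that $\hat z(s)\to0$.

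Fix $\beta\in(\frac9{10},1)$. By \eqref{yR}, $R_*-R=(R_*-y)+y'-\bar qy$, and $|R_*-y|\le C\omega$. Hence
\[
\int_{s/2}^s(R_*-R)\le C(s\bar\omega(s)+1).
\]
Also $R(s)\ge R(\sigma)-Ce^{-\eta s}$ for $s/2\le\sigma\le s$. So $R_*-R(s)\le Cs^{-\beta}$, and \eqref{yR} gives
\begin{equation}\label{hell}
\int_s^\infty\|\pt_\sigma\sqrt\nu\|_2^2\ud\sigma\le Cs^{-\beta}.
\end{equation}
On the other hand, $\int W(1-B)=0$, so Proposition \ref{one} gives
\[
\frac1{2s}\int_0^{2s}\!\!\int w\,(1-B)=\int D(2s)(1-B)\le\bar\omega(2s)+\|B\|_2\|D(2s)-W\|_2\le Cs^{-1/6}.
\]
The integrand is nonnegative. Thus there is $s'\in[s,s+s^{9/10}]$ with
\[
\int w(s')(1-B)\le Cs^{\frac56-\frac9{10}}\to0 .
\]
By \eqref{B} this forces $\hat z(s')\to0$. By \eqref{hell},
\[
\|\nu(s)-\nu(s')\|_1^2\le4\|\sqrt{\nu(s)}-\sqrt{\nu(s')}\|_2^2\le Cs^{\frac9{10}-\beta}\to0 .
\]
Hence $\hat z(s)\to0$, and $w(s)\to W$ in $X$.

Step 2. Convergence in $L^\infty$. Fix $0<h<W(0)$ and put $k=|w-W|$, so that $\|k\|_1\to0$.

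Let $\overline Z(s)=\max_x w/(W+h)\le C/h$. Suppose $\overline Z\ge1$. Then $g=\overline Z(W+h)-w$ is nonnegative, vanishes at the maximum point, and satisfies $g\ge h-k$. By Lemma \ref{mp} and \eqref{weq}, for a.e.\ large such $s$,
\[
(\log\overline Z)'\le C_h-\frac{h^2}{\pi\|k\|_1}\le-1 .
\]
So $w\le W+h$ for large $s$.

Next let $\underline Z(s)=\min_{\{W>h\}}w/(W-h)$, which is positive and attained. Suppose $\underline Z\le1$. Then $g=w-\underline Z(W-h)$ is nonnegative on $\R$ and vanishes at the minimum point. Within distance $r_0=h/(2\|W'\|_\infty)$ of that point,
\[
g\ge\min\{W,h\}-k\ge\frac h2-k .
\]
Lemma \ref{mp} gives $(\log\underline Z)'\ge h^2/(4\pi\|k\|_1)-C_h\ge1$ for a.e.\ large such $s$. So $w\ge W-h$ for large $s$. This proves \eqref{conv}.

Step 3. The final slip. For $|x|<L$ we have $\delta=\kappa\int_0^sw\to\infty$.

Now fix $r>0$ and put $4c_1=1-B(L+r)>0$. Take a smooth $0\le\chi\le1$ with $\chi=1$ for $|x|\le L+r$ and $\chi=0$ for $|x|\ge L+2r$. Choose $h>0$ with $h(\|A\chi\|_\infty+1)\le c_1$. Then choose $s_0$ so that $|w-W|<h$ and $|q|\le c_1$ for $s\ge s_0$. The function
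\[
\bar w=W+h\chi+he^{-c_1(s-s_0)}
\]
lies above $w$ at time $s_0$. A first contact point would have $|x|>L+r$, and there $-Aw\le-A\bar w\le1-3c_1$. This would give
\[
\pt_sw\le-2c_1\bar w<-c_1\bar w\le\pt_s\bar w,
\]
which is impossible. So $w\le he^{-c_1(s-s_0)}$ for $|x|\ge L+2r$, and the slip stays bounded there.
\end{proof}

\section{Control of healing and proof of the main theorems}\label{s5}

By Proposition \ref{main}, the positive statements reduce to $T<\infty$ and \eqref{H}. Without healing only the first needs proof, and we use Kaplan's test function argument \cite{Ka}.

\begin{proof}[Proof of Theorem \ref{th1}]
Here $\varphi\equiv0$. Let $J(t)=m_*^{-1}\int W\log V$. Since $p\ge0$ and $B\ge W/W(0)$, Jensen's inequality gives
\[
\kappa m_*J'=\int BV+\int Wp\ge\frac1{W(0)}\int WV\ge\frac{m_*}{W(0)}\,e^{J}.
\]
Hence $T<\infty$, and Proposition \ref{main} applies.
\end{proof}

\subsection{Nonlinear stability below the threshold}
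The following criterion involves the solution at a single time.

\begin{prop}[Stability]\label{stab}
Let $\kappa<\kappa_*$ and $K\ge W(0)+1$. There is $\eps>0$ with the following property. If at some time $t_0<T$
\begin{equation}\label{crit}
m_*R(V)>1-\eps,\qquad m_*\|V\|_\infty<Km,\qquad m_*\big(\|\varphi\|_\infty+\|p\|_\infty\big)<\eps m,
\end{equation}
then $T<\infty$ and \eqref{H} holds.
\end{prop}
\begin{proof}
Step 1. Introduce the time $\tau=\int_{t_0}^tm/(\kappa m_*)$ and the quantities
\[
u=\frac{m_*V}m,\qquad N=\|u\|_\infty,\qquad r=m_*R\le1,\qquad\xi=\frac{m_*(\|\varphi\|_\infty+\|p\|_\infty)}m .
\]
If $\xi\equiv0$, Theorem \ref{th1} applies, so assume $\xi>0$. Let $x_\tau$ be a maximum point of $u$. By \eqref{sys} and \eqref{mR}, for a.e.\ $\tau$,
\begin{equation}\label{ode}
\begin{aligned}
|\pt_\tau\log m-r|&\le\xi,&\qquad\pt_\tau r&\ge-\xi^2,\\
\pt_\tau\log\xi&\le\kappa N-r+\xi,&\qquad\pt_\tau\log N&\le N-\Lambda u(x_\tau)-r+2\xi .
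\end{aligned}
\end{equation}
Since $\kappa W(0)<1$, we can fix $h\in(0,\frac14)$ with $\kappa(W(0)+h)\le1-4h$. By Proposition \ref{class}(ii), there is $h_1\in(0,h)$ such that
\[
r\ge1-h_1\quad\Longrightarrow\quad\inf_z\|u-W(\cdot-z)\|_1<\frac{h^2}{\pi(K+2)} .
\]

Step 2. Consider the maximal interval on which $r\ge1-h_1$ and $\xi\le h$. Suppose $W(0)+h\le N\le K+1$. Then $g=N-u\ge h-|u-W(\cdot-z)|$, and Lemma \ref{mp} gives $\Lambda u(x_\tau)\ge K+2$. Thus $\pt_\tau\log N\le-1$. It follows that
\[
N\le\max\{W(0)+h,\ Ke^{-\tau}\}.
\]
Now \eqref{ode} gives $\pt_\tau\log\xi\le-2h+\kappa Ke^{-\tau}$, and therefore
\[
\xi\le\eps\,e^{\kappa K-2h\tau},\qquad r\ge1-\eps-\frac{\eps^2e^{2\kappa K}}{4h}.
\]
For small $\eps$ these bounds strictly improve the assumed ones. So they hold on all of $[t_0,T)$.

Step 3. We now have $1-2h\le\pt_\tau\log m\le1+h$. The lower bound says that $\kappa m_*m'\ge(1-2h)m^2$, so $T<\infty$ and $m\le C/(T-t)$. The upper bound gives $\xi\le Cm^{-\eta}$ with $\eta=2h/(1+h)$. Hence $\|\varphi\|_\infty\le Cm^{1-\eta}\le C(T-t)^{\eta-1}$.
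\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(i) and (ii)]
(i) Take $K=\max\{3\pi m_*,W(0)+1\}$ and the corresponding $\eps$. Let $V^0$ be the solution with $\varphi_0\equiv0$, with mass $m^0$ and blow-up time $T^0$. By Theorem \ref{th1}, $R(V^0)\to1/m_*$ and $(T^0-t)m^0\to\kappa m_*$. So at some $t_1<T^0$,
\[
m_*R(V^0)>1-\eps,\qquad m_*\|p\|_\infty<\eps m^0,\qquad\max\Big\{\|V_0\|_\infty,\|p\|_\infty,2\pi\sup_{[0,t_1]}m^0\Big\}<3\pi m^0 .
\]
By Lemma \ref{cont} and \eqref{sup}, every solution with small $\|\varphi_0\|_\infty$ satisfies \eqref{crit} at $t_1$. Propositions \ref{stab} and \ref{main} complete the proof.

(ii) Suppose \eqref{conv} holds. The positive function $\psi=(T-t)\varphi$ solves the logistic equation $\pt_s\psi=\psi(\kappa w-1-\psi)$. Hence $\psi\to(\kappa W(\cdot-x_0)-1)_+$ pointwise. This limit is nonzero because $\kappa>\kappa_*$, so Fatou's lemma gives $\liminf\int wq>0$. By \eqref{weq},
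\[
\frac{M'}M=RM-1-\frac1M\int wq,
\]
and $RM\to1$ by \eqref{conv}. So $M\to0$, which contradicts $M\to m_*$.
\end{proof}

\subsection{Arbitrary initial healing for small $\kappa$}

\begin{proof}[Proof of Theorem \ref{th2}(iii)]
We regard $\delta$ as a function of $(x,s)$. Since $w$ is bounded,
\[
K:=\limsup_{s\to\infty}\frac{\|\delta(s)\|_\infty}s<\infty .
\]
If $K<1$, then $\varphi\le\varphi_0e^\delta$ gives \eqref{H}, and we are done. Suppose $K\ge1$, and fix $\kappa/2<K_1<K<K_2$.

Step 1. A lower bound for $\Lambda\delta$. We have $\delta(x,\sigma)\le K_2\sigma+C$, and $\delta$ increases in time. So for $s\ge1$,
\[
\int_0^te^\delta\ud t'=T\int_0^se^{\delta(x,\sigma)-\sigma}\ud\sigma\le Cs\,e^{(1-1/K_2)\delta(x,s)} .
\]
Insert this and $V\le Ce^s$ in \eqref{int1} and \eqref{int2}. We obtain
\begin{equation}\label{low}
\Lambda\delta\ge\frac\delta{K_2}-\kappa s-\log s-C\log(2+|x|).
\end{equation}

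Step 2. An upper bound at a maximum. The function $\delta-K_1s$ is unbounded above. So there are $s_k\to\infty$ and $x_k$ such that its maximum over $\R\times[0,s_k]$ is positive and attained at $(x_k,s_k)$. There $\kappa w=\pt_s\delta\ge K_1$. Hence $w>\frac12$, and $|x_k|\le C(1+s_k)$ by Lemma \ref{conf}. Also $V/V_0\ge c$ at this point. By \eqref{sup} and $\inf\varphi_0>0$, we have $\delta-\int_0^t\varphi=\log(\varphi/\varphi_0)\le s+C$. So \eqref{int1} gives
\begin{equation}\label{up}
\Lambda\delta(x_k,s_k)\le s_k+C .
\end{equation}

Step 3. Put $u(y)=\delta(x_k+K_2y,s_k)/(K_2s_k)$. Then $0\le u\le u(0)$ and $u(0)\ge K_1/K_2$. By \eqref{low} and \eqref{up},
\[
u-\Lambda u\le\kappa+o(1)\log(2+|y|),\qquad\Lambda u(0)\le1+o(1).
\]
Test the first inequality with the Poisson kernel $\Pi(y)=2/(\pi(4+y^2))$. A direct computation gives
\[
\Pi-\Lambda\Pi=\frac{4+3y^2}{\pi(4+y^2)^2}\ge\frac1{4\pi}\min\Big\{1,\frac4{y^2}\Big\}\ge\frac{g(y)}{4\pi},\qquad g(y):=\min\Big\{1,\frac4{\pi^2y^2}\Big\}.
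\]
Hence $\int ug\le4\pi\kappa+o(1)$. Since $y^{-2}\ge\pi^2g/4$ and $\int g=8/\pi$,
\[
1+o(1)\ge\Lambda u(0)\ge\frac\pi4\int\big(u(0)-u\big)g\ge\frac{2K_1}{K_2}-\pi^2\kappa-o(1).
\]
Letting $k\to\infty$ and then $K_1,K_2\to K$, we get $\pi^2\kappa\ge1$. This is a contradiction.
\end{proof}

\begin{rem}
Two questions remain open. We do not know whether the smallness of $\varphi_0$ in Theorem \ref{th2}(i) can be dropped for all blow-up solutions; part (iii) does this only for $\kappa<\pi^{-2}$ and under the stated rate. For $\kappa_*\le\kappa<1$ we do not prove convergence to any profile. There the computations of \cite{V1,V2} indicate a profile with active healing, followed by oscillatory blow-up as $\kappa$ increases.
\end{rem}

\appendix
\section{Proof of Proposition \ref{wp} and Lemma \ref{cont}}\label{app}

Write $F=V-\varphi+p$.

\begin{proof}[Proof of Proposition \ref{wp}]
Step 1. Approximation. Replace $\Lambda$ by the bounded operator
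\[
\Lambda_\eps u(x)=\frac1\pi\int\frac{u(x)-u(x+y)}{y^2+\eps^2}\ud y ,
\]
whose symbol is $(1-e^{-\eps|\xi|})/\eps$. Then \eqref{sys} is an ordinary differential equation for $(\log(V/V_0),\varphi)$ in the space of bounded continuous functions. We evaluate it at extremal points, or at almost extremal points, which suffices as $\Lambda_\eps$ is bounded. This gives
\[
\kappa\|V\|_\infty'\le\|V\|_\infty(\|V\|_\infty+\|p\|_\infty)
\]
and the second bound in \eqref{sup}. So $V$ and $\varphi$ are bounded, uniformly in $\eps$, on an interval $[0,T_0]$ depending only on $\kappa$, $\|V_0\|_\infty$ and $\|p\|_\infty$.

Since $|\rho''|\le C\rho$, the part $|y|<1$ of $\Lambda_\eps\rho$ is $O(\rho)$. Hence $\Lambda_\eps V\ge-C\|V\|_\infty$ at a maximum of $V/\rho$, and $\Lambda_\eps V\le C\|V\|_\infty$ at a minimum. Therefore
\begin{equation}\label{wt}
\log\sup\frac V\rho\ \text{ and }\ -\log\inf\frac V\rho\quad\text{grow at rate at most }C\big(\|V\|_\infty+\|\varphi\|_\infty+\|p\|_\infty\big).
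\end{equation}
Finally,
\begin{equation}\label{en}
\frac\kappa2\frac{\mathrm d}{\mathrm dt}\la\Lambda_\eps V,V\ra=-\int V(\Lambda_\eps V)^2+\int VF\Lambda_\eps V .
\end{equation}
This bounds $\la\Lambda_\eps V,V\ra$. It also bounds $\Lambda_\eps V$ in $L^2(\rho\ud x\ud t)$ and $\pt_tV$ in $L^2(\rho^{-1}\ud x\ud t)$.

Step 2. Passage to the limit. These bounds make the tails of $V$ and of its Fourier transform uniformly small as $\eps\to0$, and they give equicontinuity in time. So a subsequence converges in $C([0,T_0];L^2)$. By \eqref{int2}, $\varphi$ converges a.e.\ along a further subsequence. Moreover $\Lambda_\eps V\rightharpoonup\Lambda V$ in $L^2(\rho\ud x\ud t)$. The limit solves \eqref{sys} a.e.\ and satisfies (i).

The spaces $L^2(\rho)$ and $L^2(\rho^{-1})$ are dual to each other, and $V\in L^\infty(0,T_0;H^{1/2})$. The usual argument by mollification in time therefore gives (ii), and so \eqref{en} holds with $\Lambda$ in place of $\Lambda_\eps$.

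Step 3. Uniqueness. Let two solutions satisfy (i) and (ii) on $[0,T']$, with the same $V_0$ and $p$. Denote differences by a tilde. The equation for $\varphi$ gives $|\tilde\varphi|\le C\|\tilde\varphi_0\|_\infty+C\int_0^t|\tilde V|$. By \eqref{int1},
\[
\kappa\log\frac{V_1}{V_2}+\Lambda\tilde\delta=\tilde\delta-\int_0^t\tilde\varphi .
\]
Multiply by $\tilde V=\pt_t\tilde\delta$ and integrate in space and time. We have $\tilde V\log(V_1/V_2)\ge c\tilde V^2$, and the term containing $\Lambda$ contributes $\frac12\|\Lambda^{1/2}\tilde\delta(t)\|_2^2\ge0$. So $E(t)=\int_0^t\|\tilde V\|_2^2$ satisfies $E\le C\int_0^tE+C\|\tilde\varphi_0\|_\infty$. Thus
\begin{equation}\label{st}
\int_0^{T'}\|\tilde V\|_2^2\ud t\le C\|\tilde\varphi_0\|_\infty .
\end{equation}
In particular the solution is unique.

Step 4. Regularity. Take cutoff functions $\chi,\zeta\in C_c^\infty(\R)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\supp\chi$. Put $a_0=\sup V/\kappa$ and $\tilde a=\zeta V/\kappa+(1-\zeta)a_0$, so that $c\le\tilde a\le a_0$. The function $u=\chi(V-V_0)$ vanishes at $t=0$ and solves
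\begin{equation}\label{lin}
\pt_tu+\tilde a\Lambda u=f:=\tilde a\,[\Lambda,\chi]V+\kappa^{-1}\chi VF-\tilde a\Lambda(\chi V_0).
\end{equation}
The commutator is bounded on $L^r(\R)$, so $f\in L^r(\R\times(0,T_0))$ for $2\le r<\infty$.

We first use the perturbation argument of Meyers \cite{Me}. The operator $S=a_0\Lambda(\pt_t+a_0\Lambda)^{-1}$ has norm at most $1$ on $L^2$, and it is bounded on $L^4$ by the Marcinkiewicz multiplier theorem. The function $g=(\pt_t+a_0\Lambda)u\in L^2$ satisfies
\[
g=f+(1-\tilde a/a_0)Sg .
\]
By interpolation, the Neumann series for this equation converges in $L^2\cap L^r$ for some $r>2$. Hence $u\in W^{1,r}$ in the two variables $(x,t)$, and $V$ is locally H\"older continuous. By \eqref{int2}, so is $\varphi$. Thus $\tilde a$ and $f$ are bounded and H\"older in $x$, uniformly in $t$.

For such coefficients, the Schauder theory of \cite{MP} provides a solution of \eqref{lin} with zero initial value which is bounded in $C^{1,\alpha}(\R)$, uniformly in $t$. For this solution also $g\in L^2$, because $a_0-\tilde a$ has compact support in $x$. So it coincides with $u$. Interpolation with the continuity of $V$ in time gives (iii).

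Step 5. Continuation. The values of the solution at any time again satisfy \eqref{data}, and $T_0$ depends on them only through $\|V\|_\infty$. So the solution extends as long as $V$ is bounded. Applying \eqref{wt} on successive intervals, we also see that the constants in (i) depend only on the data, $T'$ and $\sup V$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cont}]
Let $t_k\le t_1$ be the supremum of the times up to which $V^k$ exists with mass at most $1+\sup_{[0,t_1]}\int V^0$. By \eqref{sup}, $V^k$ is bounded on $[0,t_k)$ uniformly in $k$, so it extends beyond $t_k$. The constants in Proposition \ref{wp}(i) are then uniform in $k$, and $\varphi^k\le C\|\varphi_0^k\|_\infty$ by \eqref{int2}.

The derivatives $\pt_tV^k$ are bounded in $L^2$. Hence \eqref{st} gives $\sup_{[0,t_k]}\|V^k-V^0\|_2\to0$. Since $V^k\le C\rho$, the convergence also holds in $L^1$. Thus $t_k=t_1$ for large $k$.

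Finally, integrate \eqref{en} over $[0,t_1]$. In $L^2(\R\times(0,t_1))$, the functions $\sqrt{V^k}\Lambda V^k$ converge weakly and the functions $\sqrt{V^k}F^k$ converge strongly. So
\[
\limsup\|\Lambda^{\frac12}V^k(t_1)\|_2\le\|\Lambda^{\frac12}V^0(t_1)\|_2 ,
\]
which gives the claim on $R$.
\end{proof}

\end{document}
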